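\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\G{\mathcal{G}}
\def\i{\textnormal{i}}

\begin{document}
\title{Difference Sets and Polynomials without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a subset of $\{1,\dots,N\}$ with no nonzero difference $h_1(n_1)+\cdots+h_\ell(n_\ell)$, where the $h_i\in\Z[x]$ are intersective, has density $O(e^{-c\sqrt{\log N}})$. This one bound contains all six cases of the main theorem of Lyall and Rice. With prime inputs the same argument gives $O(e^{-c(\log N)^{1/4}})$, which contains all four cases of their companion theorem. The proof adapts a construction of Fan and Lott for the squares, and replaces the density increment by a single explicit trigonometric polynomial.
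\end{abstract}
\maketitle
\setlength{\parskip}{6pt}

\section{Introduction}

\subsection{Background}
Write $[1,N]=\{1,\dots,N\}$. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} proved that a set $A\subseteq[1,N]$ with no nonzero square difference has size $o(N)$, and S\'ark\"ozy did the same for the differences $p-1$ with $p$ prime. By a theorem of Kamae and Mend\`es France \cite{KMF}, the squares may be replaced by the values of a nonzero $h\in\Z[x]$ exactly when $h$ is \textit{intersective}, meaning that it has a root modulo every $q\in\N$. If the root can always be chosen coprime to $q$, then $h$ is called \textit{$\P$-intersective}. By compactness, these conditions say that for each prime $p$ the polynomial has a root, respectively a unit root, in the $p$-adic integers $\Z_p$.

\subsection{Improvements and extensions}
For squares, Pintz, Steiger, and Szemer\'edi \cite{PSS} obtained the density bound $(\log N)^{-c\log\log\log\log N}$ by a double iteration. Lyall and Rice \cite[Theorem 1.1]{LR} treated sums of intersective polynomials. Their theorem has six cases, governed by a parameter $D$ and by the shapes of the polynomials, and the six bounds are
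\begin{equation}\label{six}
\begin{gathered}
(\log N)^{-\frac1{2(D-1)}+\epsilon},\qquad \Big(\frac{\log\log N}{\log N}\Big)^{\frac1{D-1}},\qquad (\log N)^{-\kappa\log\log\log\log N},\\
e^{-(\log N)^{\kappa}},\qquad e^{-c(\log N)^{1/4}},\qquad e^{-c\sqrt{\log N}}.
\end{gathered}
\end{equation}
Here $D>2$ in the first two, $\kappa>0$ depends on the degrees, and $c>0$ depends on the polynomials. For prime inputs \cite[Theorem 1.2]{LR} they obtained bounds of the first, third, fourth, and fifth types.

\noindent The density increment method was developed further by Rice \cite{Rice}, Doyle and Rice \cite{DR}, Bloom and Maynard \cite{BM}, and Arala \cite{Arala}. Combining it with global hypercontractivity, Green and Sawhney \cite{GS} reached $e^{-c\sqrt{\log N}}$ for squares, and Adajar et al.\ \cite{Adajar} reached $e^{-c(\log N)^\kappa}$, for every $\kappa<1/2$, for one intersective polynomial. Recent preprints of OpenAI \cite{OAI} announce power savings for one polynomial, with integer or prime inputs.

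\noindent A second approach, the van der Corput method, goes back to \cite{KMF} and to Ruzsa. One constructs a nearly nonnegative trigonometric polynomial whose frequencies are forbidden differences. In this way Green \cite{Green} obtained a power saving for $p-1$, Fan and Lott \cite{FL} obtained $e^{-c\sqrt{\log N\log\log N}}$ for squares, and Fan, Lott, Magyar, Matolcsi, and Ruzsa \cite{cubes} obtained a power saving for cubes.

\subsection{Main results}
We take the second approach to prove the following.

\begin{theorem}\label{main1}
Let $h_1,\dots,h_\ell\in\Z[x]$ be nonzero intersective polynomials. Let $A\subseteq[1,N]$, and assume that no nonzero element of $A-A$ equals $h_1(n_1)+\cdots+h_\ell(n_\ell)$ with $n_i\in\N$ and $h_i(n_i)\neq0$ for all $i$. Then
$$\frac{|A|}{N}\ll_{h_1,\dots,h_\ell}e^{-c\sqrt{\log N}},$$
where $c>0$ depends only on $\ell$ and the degrees.
\end{theorem}

\begin{theorem}\label{main2}
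Let $h_1,\dots,h_\ell\in\Z[x]$ be nonzero $\P$-intersective polynomials. Let $A\subseteq[1,N]$, and assume that no nonzero element of $A-A$ equals $h_1(p_1)+\cdots+h_\ell(p_\ell)$ with $p_i$ prime and $h_i(p_i)\neq0$ for all $i$. Then
$$\frac{|A|}{N}\ll_{h_1,\dots,h_\ell}e^{-c(\log N)^{1/4}},$$
where $c>0$ depends only on $\ell$ and the degrees.
\end{theorem}

\noindent The monomials and polynomials without constant term that are singled out in \cite{LR} are intersective, since they vanish at $0$. Theorem \ref{main1} gives the strongest bound in (\ref{six}) in every case, so it implies \cite[Theorem 1.1]{LR} in full, with $\kappa=1/5$, say. In the same way Theorem \ref{main2} implies \cite[Theorem 1.2]{LR}.

\noindent\textit{Remark on the ingredients.} Apart from textbook facts such as Chebyshev's estimate, the proof of Theorem \ref{main1} quotes only Weyl's inequality and Weil's bound for exponential sums modulo a prime. It has no iteration and no cases depending on the polynomials. It dispenses with the auxiliary polynomials, sieve, sparse Gauss sum bounds, moment estimates, and combinatorics of rational numbers used in \cite{LR}, and it uses none of the theorems surveyed above. The complete proof occupies Sections \ref{vdc} and \ref{gauss} and Appendix \ref{apxA}.

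\subsection{Motivation from Gauss sum estimates}
Near a rational $a/p$, a normalized Weyl sum is governed by a Gauss sum $g\ll p^{-1/2}$ whose argument we cannot control. If the inputs are confined to a root of $h$ modulo $p$, then $g$ is replaced by $1$. Imposing this condition with probability $p^{-\sigma}$, for a small $\sigma>0$, gives the factor
$$p^{-\sigma}+(1-p^{-\sigma})g,$$
which has size about $p^{-\sigma}$ and argument at most about $\sigma p^{-1/2}\log p$. Over the primes dividing any $q\le Q$, these arguments add up to $O(\sigma\sqrt{\log Q})$. We therefore let $\sigma$ be a small multiple of $(\log Q)^{-1/2}$. Denominators $q\le Q$ then give values in a narrow sector about the positive real axis, and denominators $q>Q$ give values of size $O(e^{-c\sqrt{\log Q}})$. Since the sector is narrow, we can multiply $\ell$ such sums together.

\subsection{Relation to earlier constructions}
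The closest work is that of Fan and Lott \cite{FL}, who build on Slijep\v{c}evi\'c \cite{Slij}. They average quadratic Weyl sums over dilations, with signed weights obtained by M\"obius inversion from divisibility probabilities, and they place both the complete sum and the oscillatory integral in a sector. That scheme is theirs, and their weights already have the form $m^{-\sigma}$ on smooth numbers $m$. A version in terms of Ramanujan sums appears in \cite{cubes}. The progressions through $p$-adic roots are due to Lucier \cite{Lucier}, weighting by $h'$ is familiar from \cite{LR} and its predecessors, and our choice of scale in the presence of an exceptional zero follows Ruzsa and Sanders \cite{RS}.

\noindent We add three things. The first is a local argument showing that the plain weight $m^{-\sigma}$ works for every intersective polynomial. The second is a gamma density that makes the sector as narrow as we like, which reduces $\ell$ polynomials to one. The third is the extension to prime inputs.

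\section{The van der Corput Method: Theorem \ref{main1}}\label{vdc}

We write $e(x)=e^{2\pi\i x}$ and $\mathbf S(\tau)=\{re^{\i\theta}:r\ge0,\ |\theta|\le\tau\}$. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\mu$ is the M\"obius function. Implied constants may depend on the polynomials and on $\tau$, unless a subscript says otherwise, and $N$ is always sufficiently large in terms of these.

\subsection{Reduction to a key lemma}
Theorem \ref{main1} follows from a statement about one polynomial, in which the set $A$ does not appear.

\begin{lemma}\label{key}
Let $h\in\Z[x]$ be intersective of degree $k\ge1$, and let $0<\tau\le1$. There is $c=c(k,\tau)>0$ such that for every large real $N$ there is a sum
$$T(\alpha)=\sum_{\substack{n\in\N\\ \sqrt N\le|h(n)|\le N}}w(n)e(h(n)\alpha),\qquad w(n)\in\R,$$
with the following properties, where $E=e^{-c\sqrt{\log N}}$.
\begin{enumerate}[\upshape(i)]
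\item For every $\alpha\in\R$ there is $\zeta\in\mathbf S(\tau)$ with $|\zeta|\le2$ and $T(\alpha)=\zeta+O(E)$.
\item If $|\alpha|\le1/N$, then $T(\alpha)=1+O(E)$.
\end{enumerate}
\end{lemma}

\subsection*{Proof that Lemma \ref{key} implies Theorem \ref{main1}}
Take $\tau=1/\ell$. Apply the lemma to $h_1$ at scale $N$ and to $h_2,\dots,h_\ell$ at scale $N^{1/3}$, and let $F$ be the product of the $\ell$ resulting sums. A product of $\ell$ elements of $\mathbf S(1/\ell)$ has nonnegative real part. Hence $\Re F\ge-\eta$ everywhere, for some $0<\eta\ll e^{-c\sqrt{\log N}}$, and $\Re F(\alpha)\ge1/2$ for $|\alpha|\le1/N$.

\noindent Each frequency of $F$ is a sum $\sum_ih_i(n_i)$ of nonzero terms, and has absolute value at least $\sqrt N-\ell N^{1/3}>0$. So no frequency lies in $A-A$. Setting $\widehat A(\alpha)=\sum_{a\in A}e(-a\alpha)$, we get $\int_{-1/2}^{1/2}|\widehat A|^2F=0$. Since $|\widehat A(\alpha)|\ge|A|/2$ for $|\alpha|\le1/(6N)$, Parseval's identity gives
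$$\eta|A|=\int_{-1/2}^{1/2}|\widehat A(\alpha)|^2\big(\Re F(\alpha)+\eta\big)\,d\alpha\ge\frac1{3N}\cdot\frac{|A|^2}{4}\cdot\frac12.$$
Thus $|A|\le24\eta N$. \qed

\subsection{The construction}\label{constr}
Replacing $h$ by $-h$ conjugates $T$, so we assume that $h$ has leading coefficient $b>0$. Let $Q$ be a parameter with $\log N\le Q\le\sqrt N$, let $c_1=c_1(k,\tau)\in(0,1]$ be sufficiently small, and put
$$L=\log Q,\qquad\sigma=c_1/\sqrt L,\qquad s=\tau/(4k),\qquad X=N/\sqrt Q.$$

\noindent We first choose a smooth weight. The probability density $\gamma(y)=y^{s-1}e^{-y/X}/(\Gamma(s)X^s)$ on $(0,\infty)$ satisfies
\begin{equation}\label{gamma}
\int_0^\infty\gamma(y)e(y\beta)\,dy=(1-2\pi\i X\beta)^{-s}\in\mathbf S(\tau/2),
\end{equation}
and has mass $O(Q^{-s/2})$ outside $N/Q\le y\le N$. Let $M_0$ and $M$ be the largest real solutions of $h(M_0)=N/Q$ and $h(M)=N$, so that $M\asymp N^{1/k}$ and $M_0\gg M/Q$. Put $\psi(x)=\gamma(h(x))h'(x)$. Substituting $y=h(x)$ gives
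\begin{equation}\label{I}
I(\beta):=\int_{M_0}^M\psi(x)e(h(x)\beta)\,dx=(1-2\pi\i X\beta)^{-s}+O(Q^{-s/2}),\qquad|I(\beta)|\le1.
\end{equation}
As $sk<1$, the function $h^{s-1}h'$ is eventually decreasing. Also $y\gamma(y)\ll1$ and $h'(x)/h(x)\ll1/x$ for large $x$. Therefore
\begin{equation}\label{psi}
\psi\text{ is positive, decreasing, and }O(Q/M)\text{ for }M_0\le x\le M.
\end{equation}

\noindent Next, fix a root $z_p\in\Z_p$ of $h$ for each $p$. For $d\in\N$, let $r_d$ be an integer with $r_d\equiv z_p\pmod{p^{v_p(d)}}$ for all $p$. The Weyl sum and Gauss sum along this progression are
$$S_d(\alpha)=d\sum_{\substack{M_0<n\le M\\ n\equiv r_d\ (\mathrm{mod}\ d)}}\psi(n)e(h(n)\alpha),\qquad G_d(a/q)=\frac1q\sum_{t=1}^qe\big(h(r_d+dt)a/q\big).$$
We define
\begin{equation}\label{T}
T(\alpha)=\sum_{m\le Q}m^{-\sigma}\sum_{d\mid m}\mu(m/d)S_d(\alpha),\qquad
\G(a/q)=\sum_{m\le Q}m^{-\sigma}\sum_{d\mid m}\mu(m/d)G_d(a/q).
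\end{equation}
Then $T$ has the form required in Lemma \ref{key}, and $\G(0)=1$. The heart of the proof is the following estimate.

\begin{lemma}\label{arith}
Let $(a,q)=1$. If $q\le Q$, then $\G(a/q)\in\mathbf S(\tau/2)$ and $|\G(a/q)|\le2$. If $q>Q$, then $|\G(a/q)|\ll Q^{-\sigma/(2k)}$.
\end{lemma}

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
We need two routine estimates from the circle method, both proved in Appendix \ref{apxA}. There are constants $C=C(k)\ge1$ and $c_2=c_2(k)\in(0,1/2]$ such that, with $Q=N^{c_2}$,
\begin{equation}\label{maj}
T(\alpha)=\G(a/q)I(\beta)+O(1/Q)\quad\text{if }\alpha=a/q+\beta,\ \ (a,q)=1,\ \ q\le Q^C,\ \ |\beta|\le Q^C/N,
\end{equation}
and
\begin{equation}\label{min}
|T(\alpha)|\le1/Q\quad\text{if $\alpha$ has no such representation.}
\end{equation}
Put $E=Q^{-\sigma/(2k)}=\exp(-c_1\sqrt{\log Q}/(2k))$, and note that $Q^{-1}\le Q^{-s/2}\ll E$.

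\noindent If (\ref{min}) applies, or if (\ref{maj}) applies with $q>Q$, then $T(\alpha)=O(E)$, using Lemma \ref{arith} in the latter case. So (i) holds with $\zeta=0$. If (\ref{maj}) applies with $q\le Q$, then (\ref{gamma}), (\ref{I}), and Lemma \ref{arith} give (i) with
$$\zeta=\G(a/q)(1-2\pi\i X\beta)^{-s}.$$
When $|\alpha|\le1/N$ we may take $a/q=0/1$, and then $\zeta=1+O(Q^{-1/2})$. This gives (ii). \qed

\section{Averaged Gauss Sums: Proof of Lemma \ref{arith}}\label{gauss}

\subsection{Factorization}
Write $a/q\equiv\sum_{p^v\|q}a_p/p^v\pmod1$, where $p\nmid a_p$. By the Chinese Remainder Theorem,
\begin{equation}\label{crt}
G_d(a/q)=\prod_{p^v\|q}g_p(v_p(d)),\qquad g_p(j)=\frac1{p^v}\sum_{t=1}^{p^v}e\big(h(z_p+p^jt)a_p/p^v\big),
\end{equation}
where $p$-adic integers are read modulo $p^v$.

\noindent Let $\nu_p(j)$ be the least valuation of a coefficient of $h(z_p+p^jt)\in\Z_p[t]$. This polynomial has no constant term, so $\nu_p(j+1)\ge\nu_p(j)+1$. Let $J_p$ be the least $j\ge0$ with $\nu_p(j)\ge v$. Then $J_p\le v$, and $g_p(j)=1$ for all $j\ge J_p$. Looking at the leading coefficient, we see that $p^v\mid bp^{kJ_p}$, and hence
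\begin{equation}\label{Jbig}
\prod_{p\mid q}p^{J_p}\ge(q/b)^{1/k}.
\end{equation}

\noindent Put $\Delta_p(j)=g_p(j)-g_p(j-1)$, with $g_p(-1)=0$. By (\ref{crt}), the sum $\sum_{d\mid m}\mu(m/d)G_d(a/q)$ vanishes if $m$ has a prime factor not dividing $q$, and otherwise it equals $\prod_{p\mid q}\Delta_p(v_p(m))$. Since $\Delta_p(j)=0$ for $j>J_p$, only divisors $m$ of $q$ contribute to $\G(a/q)$. In particular the condition $m\le Q$ is redundant when $q\le Q$. We obtain
\begin{align}
\G(a/q)&=\prod_{p\mid q}\ \sum_{j=0}^{J_p}p^{-j\sigma}\Delta_p(j)&&\text{for }q\le Q,\label{exact}\\
|\G(a/q)|&\le\prod_{p\mid q}\ \sum_{j=0}^{J_p}p^{-j\sigma}|\Delta_p(j)|&&\text{for all }q.\label{upper}
\end{align}

\subsection{Local factors}
Define
$$\epsilon_p=\sum_{i=1}^{J_p}p^{i\sigma}|g_p(J_p-i)|.$$
Since $g_p(J_p)=1$ and $1-p^{-\sigma}\le\sigma\log p$, summation by parts gives
\begin{equation}\label{loc1}
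\sum_{j=0}^{J_p}p^{-j\sigma}\Delta_p(j)=p^{-J_p\sigma}+(1-p^{-\sigma})\sum_{j=0}^{J_p-1}p^{-j\sigma}g_p(j)=p^{-J_p\sigma}(1+\xi_p),\qquad|\xi_p|\le\sigma\epsilon_p\log p,
\end{equation}
while the triangle inequality gives
\begin{equation}\label{loc2}
\sum_{j=0}^{J_p}p^{-j\sigma}|\Delta_p(j)|\le p^{-J_p\sigma}(1+2\epsilon_p).
\end{equation}

\noindent To bound $\epsilon_p$, let $1\le i\le J_p$ and $u=v-\nu_p(J_p-i)$. Then $u\ge i$, because $\nu_p$ is strictly increasing. Cancelling the common power of $p$ shows that $g_p(J_p-i)$ is the average of $e(f(t)/p^u)$ for a polynomial $f\in\Z_p[t]$ of degree $k$ whose reduction modulo $p$ is nonconstant. The standard estimate for such sums (Lemma \ref{complete}) gives
\begin{equation}\label{gbound}
|g_p(J_p-i)|\ll_k\min\{p^{-1/2},p^{-i/(3k)}\}.
\end{equation}
We may assume that $\sigma\le1/(6k)$. Using the first bound for $i\le2k$ and the second for $i>2k$, we find that $\epsilon_p\ll_kp^{2k\sigma-1/2}$. As $L^{2k\sigma}\ll_k1$, it follows that $\epsilon_p\ll_k\min\{p,L\}^{-1/2}$. Chebyshev's estimate now yields
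\begin{equation}\label{sum}
\sum_{p\mid q}\epsilon_p\log p\ll_k\sum_{p\le L}\frac{\log p}{\sqrt p}+\frac1{\sqrt L}\sum_{p\mid q}\log p\ll\sqrt L+\frac{\log q}{\sqrt L}.
\end{equation}

\subsection{Small and large denominators}
Suppose that $q\le Q$. Then (\ref{sum}) gives $\sum_{p\mid q}|\xi_p|\ll_k\sigma\sqrt L=c_1$. By (\ref{exact}) and (\ref{loc1}), $\G(a/q)$ is the product of a number in $(0,1]$ and a factor $1+O_k(c_1)$. The first claim follows if $c_1$ is small enough.

\noindent Suppose that $q>Q$, so that $\log q>L$. Treating the primes $p\le L^{1/4}$ trivially and using (\ref{sum}) for the others, we get
$$\sum_{p\mid q}\epsilon_p\ll_kL^{1/4}+\frac{\log q}{\sqrt L\log L}\ll\frac{\sigma\log q}{\log L}.$$
Thus $\prod_{p\mid q}(1+2\epsilon_p)\le q^{\sigma/(2k)}$ for large $N$. By (\ref{Jbig}), (\ref{upper}), and (\ref{loc2}),
$$|\G(a/q)|\le(b/q)^{\sigma/k}q^{\sigma/(2k)}\le bQ^{-\sigma/(2k)},$$
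which is the second claim. \qed

\section{The van der Corput Method with Prime Inputs: Theorem \ref{main2}}\label{primes}

The deduction of Theorem \ref{main1} from Lemma \ref{key} also deduces Theorem \ref{main2} from the following.

\begin{lemma}\label{key2}
If $h$ is $\P$-intersective, then Lemma \ref{key} holds with $w$ supported on the primes and with $E=e^{-c(\log N)^{1/4}}$.
\end{lemma}

\subsection{Primes in arithmetic progressions}
We use the classical prime number theorem for progressions, in the form that incorporates the theorem of Landau and Page \cite[Chapters 14 and 20]{Dav}.

\begin{lemma}\label{page}
Let $M$ be large and $R=e^{c_3\sqrt{\log M}}$, where $c_3>0$ is a small absolute constant. There may be one exceptional real character $\chi$, of conductor $q_1$, with an associated $\rho\in[1/2,1)$ satisfying $1-\rho\gg1/q_1$. For $1\le x\le M$, $m\le R$, and $(r,m)=1$, we have
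\begin{equation}\label{pnt}
\sum_{\substack{p\le x\\ p\equiv r\ (\mathrm{mod}\ m)}}\log p=\frac1{\phi(m)}\Big(x-\chi(r)\frac{x^\rho}\rho\Big)+O(M/R),
\end{equation}
where the term containing $\chi$ is omitted unless $\chi$ exists and $q_1\mid m$.
\end{lemma}

\noindent We keep the notation of Section \ref{constr}, noting that $M$ does not depend on $Q$. Put
$$K=64k^24^k,\qquad C=7(K+k)+1,\qquad B=2C+7.$$
If $\chi$ exists and $q_1\le R^{1/B}$, take $Q=R^{1/B}$. Otherwise take $Q=R^{1/B^2}$. In the latter case the exceptional term is absent for all $m\le Q^B$, and we reset $q_1=1$, $\chi=0$, $\rho=1/2$. In both cases $\log Q\asymp_k\sqrt{\log N}$ and $q_1\le Q$, and (\ref{pnt}) holds as written, with error $O(MQ^{-B})$, for every multiple $m\le Q^B$ of $q_1$.

\subsection{Proof of Lemma \ref{key2}}
Choose every root $z_p$ to be a unit, so that $(r_d,d)=1$. We cancel the exceptional term by building it into the weight, and redefine
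$$S_d(\alpha)=\phi(d)\sum_{\substack{M_0<p\le M\\ p\equiv r_d\ (\mathrm{mod}\ d)}}\frac{\psi(p)\log p}{1-\chi(p)p^{\rho-1}}\,e(h(p)\alpha).$$
Let $G_d(a/q)$ now be the average of $e(h(r)a/q)$ over the reduced classes $r$ modulo $dq$ with $r\equiv r_d\pmod d$. Define $T$ and $\G$ by (\ref{T}).

\noindent The factorization (\ref{crt}) holds with one change: $g_p(0)$ is now the average of $e(h(t)a_p/p^v)$ over the units $t$ modulo $p^v$. Translating by $z_p$ shows that $p^{-\nu_p(0)}h(t)$ lies in $\Z_p[t]$ and has nonconstant reduction modulo $p$. So $g_p(0)=1$ if $J_p=0$, and otherwise (\ref{gbound}) holds for $i=J_p$ by the last sentence of Lemma \ref{complete}. Section \ref{gauss} used nothing else about $g_p(0)$, so Lemma \ref{arith} remains true.

\noindent We verify (\ref{maj}) and (\ref{min}) for the present $T$, $Q$, and $C$ in Appendix \ref{apxB}. The argument of Section \ref{keyproof} then gives (i) and (ii) with $E=\exp(-c_1\sqrt{\log Q}/(2k))$, and $\sqrt{\log Q}\asymp_k(\log N)^{1/4}$. \qed

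\appendix

\section{Exponential Sum Estimates}\label{apxA}

We begin with the estimate for complete sums used in (\ref{gbound}). It is classical, and we include a derivation from Weil's bound.

\begin{lemma}\label{complete}
Let $f\in\Z_p[t]$ have degree at most $k$ and reduce to a nonconstant polynomial modulo $p$, and let $u\ge1$. The average of $e(f(t)/p^u)$ over $t$ modulo $p^u$ is $O_k(\min\{p^{-1/2},p^{-u/(3k)}\})$. The same holds for the average over units $t$.
\end{lemma}

\begin{proof}
Let $u=1$. We may assume $p>k$, and then Weil's bound \cite{Weil} states that $|\sum_{t=1}^pe(f(t)/p)|\le(k-1)\sqrt p$. Restricting to units removes one term.

\noindent Let $u\ge2$ and $w=\lfloor u/2\rfloor\ge u/3$. Replace $t$ by $t+p^{u-w}y$, which preserves the units, and average over $y$ modulo $p^w$. Since $f(t+p^{u-w}y)\equiv f(t)+p^{u-w}yf'(t)\pmod{p^u}$, only those $t$ with $p^w\mid f'(t)$ survive. It suffices to show that these have density $O_k(\min\{p^{-1},p^{-w/k}\})$.

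\noindent Some coefficient of $f'$ has valuation $\lambda$ with $p^\lambda\le k$. If $w\le\lambda$ the claim is trivial, so let $w>\lambda$ and $j=\lceil(w-\lambda)/k\rceil$. If $k$ surviving values of $t$ were distinct modulo $p^j$, then Lagrange interpolation would show that every coefficient of $f'$ has valuation at least $w-(k-1)(j-1)>\lambda$. Hence the survivors lie in fewer than $k$ classes modulo $p^j$, and the claim follows.
\end{proof}

\noindent We use Weyl's inequality in the following form, where $\|\cdot\|$ is the distance to the nearest integer.

\begin{lemma}[Weyl; see Lemma 4.4 in \cite{GT}]\label{weyl}
Let $f(t)=\theta t^k+\cdots\in\R[t]$ with $k\ge1$, let $Y\in\N$, and let $0<\eta<1/2$. If $|\sum_{t=1}^Ye(f(t))|\ge\eta Y$, then there is a positive integer $q\ll_k\eta^{-O_k(1)}$ with $\|q\theta\|\ll_k\eta^{-O_k(1)}Y^{-k}$.
\end{lemma}

\subsection{Proof of (\ref{maj}) and (\ref{min})}
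The cost of the averaging in (\ref{T}) is controlled by
\begin{equation}\label{cost}
\sum_{m\le Q}\sum_{d\mid m}d\le Q^2.
\end{equation}
Suppose that $|T(\alpha)|>1/Q$. Then $|S_d(\alpha)|>dQ^{-3}$ for some $d\le Q$. By (\ref{psi}) and partial summation, there are integers $n_0$ and $Y\le M$ with
$$\Big|\sum_{t=1}^Ye(h(n_0+dt)\alpha)\Big|\gg MQ^{-4}.$$
In particular $Y^k\gg NQ^{-4k}$. Lemma \ref{weyl} with $\eta=Q^{-5}$ gives a positive integer $q'\le Q^{O_k(1)}$ such that $\|q'bd^k\alpha\|\le Q^{O_k(1)}/N$. Since $b,d\le Q$, this proves (\ref{min}) for a suitable $C=C(k)$, whatever the value of $c_2$.

\noindent Now let $\alpha=a/q+\beta$ be as in (\ref{maj}). By periodicity,
$$d\sum_{\substack{M_0<n\le x\\ n\equiv r_d\ (\mathrm{mod}\ d)}}e(h(n)a/q)=(x-M_0)G_d(a/q)+O(dq).$$
By (\ref{psi}), the supremum and total variation of $\psi(x)e(h(x)\beta)$ on $[M_0,M]$ are $\ll(1+|\beta|N)Q/M\ll Q^{C+1}/M$. Partial summation therefore gives
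$$S_d(\alpha)=G_d(a/q)I(\beta)+O(dQ^{2C+1}/M).$$
By (\ref{cost}) the total error in $T(\alpha)$ is $O(Q^{2C+3}/M)$. Taking $c_2=1/(k(2C+4))$ proves (\ref{maj}). \qed

\section{Exponential Sum Estimates over Primes}\label{apxB}

This appendix is needed only for Theorem \ref{main2}. The analog of Weyl's inequality is the following estimate of Vinogradov type. It is essentially due to Li and Pan \cite[Theorem 4.1]{LP}, and it is also the published minor arc estimate on which \cite{LR} relies.

\begin{lemma}[Lemma 4 in \cite{CLR}]\label{vino}
Let $g(t)=a_0+\cdots+a_kt^k\in\Z[t]$ with $a_k>0$ and $|a_0|+\cdots+|a_{k-1}|\le C_0a_k$, and let $K=64k^24^k$. Let $m,Y\in\N$, $r\in\Z$, and $U\ge\log Y$, with $m,|r|,a_k\le U^k$. If $|\alpha-a/q|<q^{-2}$, where $(a,q)=1$ and $U^K\le q\le g(Y)/U^K$, then
$$\sum_{\substack{1\le t\le Y\\ mt+r\text{ prime}}}\log(mt+r)\,e(g(t)\alpha)\ll_{k,C_0}\frac YU+U^KY^{1-4^{-k}}.$$
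\end{lemma}

\subsection{Proof of (\ref{maj}) and (\ref{min}) for prime inputs}
We use the notation of Section \ref{primes}. For fixed $r$, the function $1-\chi(r)x^{\rho-1}$ is monotone on $[M_0,M]$ and is at least $1-e^{\rho-1}\gg1/Q$ there. By (\ref{psi}), the function
$$\psi_r(x)=\frac{\psi(x)}{1-\chi(r)x^{\rho-1}}$$
has supremum and total variation $O(Q^2/M)$ on that interval.

\noindent Suppose that $|T(\alpha)|>1/Q$, so that $|S_d(\alpha)|>dQ^{-3}$ for some $d\le Q$ by (\ref{cost}). Split $S_d$ into at most $Q$ classes modulo $m=dq_1\le Q^2$, on each of which $\chi$ is constant. Partial summation gives integers $0\le r<m$ and $Y\le M$ for which the sum in Lemma \ref{vino}, with $g(t)=h(mt+r)$, has absolute value $\gg MQ^{-6}$. Since $Q\ge\log N$, this forces $Y\gg MQ^{-7}$, and so $g(Y)\gg NQ^{-7k}$.

\noindent Take $U=Q^7$. The conditions on $g$, $m$, and $r$ hold with $C_0=O(1)$. The bound in the lemma is $O(MQ^{-7})$ because $Q=N^{o(1)}$, so no fraction $a/q$ can satisfy its hypothesis. On the other hand, Dirichlet's theorem provides a reduced fraction with
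$$q\le N/Q^C\le g(Y)/U^K,\qquad|\alpha-a/q|<Q^C/(qN)\le q^{-2}.$$
Hence $q<U^K\le Q^C$, which proves (\ref{min}).

\noindent Now let $\alpha=a/q+\beta$ be as in (\ref{maj}), let $d\le Q$, and put $m=dqq_1\le Q^{C+2}$. Every prime $p>M_0$ is coprime to $m$. The main term of (\ref{pnt}) has derivative $(1-\chi(r)x^{\rho-1})/\phi(m)$, which cancels the denominator of $\psi_r$. So for $(r,m)=1$, partial summation gives
$$\sum_{\substack{M_0<p\le M\\ p\equiv r\ (\mathrm{mod}\ m)}}\psi_r(p)e(h(p)\beta)\log p=\frac{I(\beta)}{\phi(m)}+O(Q^{C+2-B}).$$
Multiply by $\phi(d)e(h(r)a/q)$ and sum over the $\phi(m)/\phi(d)$ reduced classes $r$ modulo $m$ with $r\equiv r_d\pmod d$. This yields
$$S_d(\alpha)=G_d(a/q)I(\beta)+O(dQ^{2C+4-B}).$$
Since $B=2C+7$, the estimate (\ref{maj}) follows from (\ref{cost}). \qed

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{Adajar} C. F. E. Adajar, R. Agrawal, M. R. Choudhuri, C. Y. Chuah, S. Fan, S. Hegde, A. Lott, K. Nandakumar, N. R. Ponagandla, \textit{Extensions of the Furstenberg--S\'ark\"ozy theorem via the arithmetic level-$d$ inequality}, arXiv:2605.16216.

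\bibitem{Arala} N. Arala, \textit{A maximal extension of the Bloom--Maynard bound for sets without square differences}, Funct. Approx. Comment. Math. 71 (2024).

\bibitem{BM} T. F. Bloom, J. Maynard, \textit{A new upper bound for sets with no square differences}, Compos. Math. 158 (2022).

\bibitem{CLR} E. Croot, N. Lyall, A. Rice, \textit{Polynomials and primes in generalized arithmetic progressions}, Int. Math. Res. Not. (2015); revised version, arXiv:1310.5275.

\bibitem{Dav} H. Davenport, \textit{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DR} J. R. Doyle, A. Rice, \textit{Multivariate polynomial values in difference sets}, Discrete Anal. (2021).

\bibitem{FL} S. Fan, A. Lott, \textit{The optimal van der Corput property for squares}, arXiv:2610.07765.

\bibitem{cubes} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi, I. Z. Ruzsa, \textit{On the van der Corput property for cubes}, arXiv:2611.05267.

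\bibitem{Furst} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977).

\bibitem{Green} B. Green, \textit{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024).

\bibitem{GS} B. Green, M. Sawhney, \textit{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{GT} B. Green, T. Tao, \textit{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).

\bibitem{KMF} T. Kamae, M. Mend\`es France, \textit{Van der Corput's difference theorem}, Israel J. Math. 31 (1978).

\bibitem{LP} H. Li, H. Pan, \textit{Difference sets and polynomials of prime variables}, Acta Arith. 138 (2009).

\bibitem{Lucier} J. Lucier, \textit{Intersective sets given by a polynomial}, Acta Arith. 123 (2006).

\bibitem{LR} N. Lyall, A. Rice, \textit{Difference sets and polynomials}, arXiv:1504.04904.

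\bibitem{OAI} OpenAI, \textit{A power saving for intersective polynomial differences with an exponent depending only on the degree} and \textit{A power saving for polynomial differences at prime arguments}, preprints (2026), \texttt{github.com/openai/math}.

\bibitem{PSS} J. Pintz, W. L. Steiger, E. Szemer\'edi, \textit{On sets of natural numbers whose difference set contains no squares}, J. London Math. Soc. 37 (1988).

\bibitem{Rice} A. Rice, \textit{A maximal extension of the best-known bounds for the Furstenberg--S\'ark\"ozy theorem}, Acta Arith. 187 (2019).

\bibitem{RS} I. Z. Ruzsa, T. Sanders, \textit{Difference sets and the primes}, Acta Arith. 131 (2008).

\bibitem{Sark} A. S\'ark\"ozy, \textit{On difference sets of sequences of integers, I and III}, Acta Math. Acad. Sci. Hungar. 31 (1978).

\bibitem{Slij} S. Slijep\v{c}evi\'c, \textit{On van der Corput property of squares}, Glas. Mat. 45 (2010).

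\bibitem{Weil} A. Weil, \textit{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948).

\end{thebibliography}
\end{document}
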